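# A short proof of the stability theorem for k-wise eventowns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sudakov and Vieira proved that, for $k\ge3$, a nearly maximum family in which any $k$ distinct sets have even intersection comes from a pairing of the ground set. We give a half-page proof using only elementary linear algebra. The idea is to remove $k-1$ successive bases from the family and apply multilinearity. The proof also lowers the constant in their theorem from $3/4$ to the optimal $1/2$. Two supplements give the exact threshold for large $n$ and a short proof of their theorem on defect oddtowns.

## 1. Introduction

Let $n\ge2$ and $m=\lfloor n/2\rfloor$. A family $\mathcal A$ of subsets of $[n]$ is a *$k$-wise eventown* if any $k$ **distinct** members have an intersection of even size. It is *strong* if this also holds when repetitions are allowed.

Call $\mathcal A$ *paired* if there are $m$ disjoint pairs in $[n]$ such that

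- every member of $\mathcal A$ contains both points of each pair or neither, and
- if $n$ is odd, the unpaired point lies in at most $k-1$ members.

Every paired family is a $k$-wise eventown. When $2^m\ge k-1$, the paired families are exactly the subfamilies of the families in Construction 1 of Sudakov and Vieira [SV].

Extending the eventown theorem of Berlekamp [B] and Graver [G], Vu [V1] showed that for large $n$ the largest paired families have maximum size among all $k$-wise eventowns. The main theorem of [SV] is the corresponding uniqueness and stability result.

**Theorem A** ([SV, Theorem 2]). *Let $k\ge3$ and $n\ge2\lceil\log_2(k-1)\rceil+4$. Every $k$-wise eventown on $[n]$ with more than $\frac34\,2^m+(k-1)n$ members is paired.*

We prove the following stronger statement.

**Theorem 1.** *Let $k\ge3$. Every $k$-wise eventown on $[n]$ with more than $\frac12\,2^m+(k-1)n$ members is paired.*

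### Previous proofs

The proof in [SV] has three stages.

1. **Cleaning.** Maximal collections with odd intersection are deleted until the family is strong. The Skew Oddtown Theorem bounds the number of rounds.
2. **The strong case.** Large strong families are classified. This uses linear closure, a dimension bound for strong $k$-wise eventowns that are not $(k+1)$-wise eventowns, and inclusion–exclusion.
3. **Restoring the deleted sets.** A pigeonhole argument writes each pair as an intersection of $k-1$ distinct surviving sets. The constant $3/4$ and the lower bound on $n$ are needed here.

Later work offers other approaches to the strong case. Gishboliner, Sudakov and Tomon [GST] treat every modulus when $k$ is sufficiently large. For families that are not strong and have more than half the extremal size, they obtain the structure after deleting boundedly many sets. Lin and Zémor [LZ] treat strong families with prime modulus $p$ and $k=p+1$, using Kneser's theorem for codes. The shortest argument I know is that of Shi, Lu, Kim and Solé [SLKS, §4.1]. They use an echelon basis to classify binary self-dual codes with even triple intersections, which essentially settles stage 2 for even $n$. Substituting these results for stage 2 still leaves stages 1 and 3.

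### What is new

We eliminate stages 1 and 3. Removing $k-1$ successive bases yields one parity statement, (1) below, which holds for **every** member of the family, including those removed. This statement both produces the pairs and shows that no member splits a pair. The proof needs no oddtown theorem, inclusion–exclusion, pigeonhole argument or Kneser-type theorem.

Removing successive bases is a familiar device elsewhere, for example in the spanning forests of Nagamochi and Ibaraki [NI]. To my knowledge, its use here is new. Step 2 below is the echelon argument of [SLKS], arranged to cover odd $n$ as well.

Section 2 contains the entire proof. Sections 3 and 4 are supplements.

## 2. Proof of Theorem 1

Identify subsets of $[n]$ with their characteristic vectors in $\mathbb F_2^n$, with the standard inner product. Let $\mathcal A$ be the given family.

**Step 1: remove $k-1$ bases.** For $j=1,\dots,k-1$ in turn, remove a maximal linearly independent subfamily $\mathcal B_j$ from what is left of $\mathcal A$. Let $\mathcal R$ be the remaining family and put $V=\operatorname{span}\mathcal R$. By maximality,
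$$\mathcal A\subseteq\operatorname{span}\mathcal B_1,\qquad V\subseteq\operatorname{span}\mathcal B_j\quad\text{for all }j.$$
Since $|\mathcal B_j|\le n$, we have $|\mathcal R|>2^{m-1}$, and so $\dim V\ge m$.

The parity of $|X_1\cap\dots\cap X_k|$ is the multilinear form $\sum_{i=1}^n X_1(i)\cdots X_k(i)$. It vanishes on $\mathcal B_1\times\dots\times\mathcal B_{k-1}\times\mathcal R$, because these are disjoint subfamilies of $\mathcal A$. It therefore vanishes on the product of their spans. As $k\ge3$, evaluating it at $(A,X,Y,\dots,Y)$ gives
$$|A\cap X\cap Y|\ \text{ is even for all } A\in\operatorname{span}\mathcal A\ \text{ and } X,Y\in V. \tag{1}$$
In particular, any intersection of one, two or three members of $V$ has even size.

**Step 2: find the pairs.** Take $m$ vectors $P_1,\dots,P_m$ from a reduced echelon basis of $V$. Each contains a point, its pivot, that lies in none of the others.

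Suppose that $Q=P_i\cap P_j$ is nonempty for some $i\ne j$. Since $Q$ contains no pivot, the vectors $P_1,\dots,P_m,Q$ are linearly independent. By (1), any two of them, equal or not, are orthogonal. Their span $U$ thus satisfies $U\subseteq U^\perp$, so
$$2(m+1)\le\dim U+\dim U^\perp=n,$$
which is false. Hence $P_1,\dots,P_m$ are disjoint nonempty sets of even size. Since $n\le2m+1$, they are pairs.

**Step 3: conclude.** Taking $X=Y=P_i$ in (1) shows that every $A\in\mathcal A$ contains both points of $P_i$ or neither. If $n$ is odd, no $k$ distinct members contain the unpaired point, since their intersection would consist of that point and whole pairs, and so have odd size. Thus $\mathcal A$ is paired. ∎

## 3. The exact threshold

The constant $1/2$ in Theorem 1 is optimal. For large $n$, running Step 1 twice also gives the optimal additive term. I have not seen this result in the literature.

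**Theorem 2.** *Let $k\ge3$ and $2^m\ge8(k-1)n$. Put $r=n-2m+2$, so that $r=2$ for even $n$ and $r=3$ for odd $n$. The maximum size of a $k$-wise eventown on $[n]$ that is not paired is*
$$2^{m-1}+(k-1)r.$$

*Proof.* For the lower bound, fix $m-1$ disjoint pairs and take all their unions. For each of the $r$ remaining points $z$, add $k-1$ sets of the form $C\cup\{z\}$, where $C$ is one of these unions. Any $k$ distinct members intersect in a union of pairs, so this is a $k$-wise eventown of the stated size. It has $(k-1)r$ members of odd size, whereas a paired family has at most $k-1$.

For the upper bound, let $\mathcal A$ be a $k$-wise eventown with $|\mathcal A|>2^{m-1}+(k-1)r$. Section 2 used the size hypothesis only to obtain $\dim V\ge m$. It therefore suffices to carry out Step 1 so that the remainder spans a space of dimension at least $m$.

First make arbitrary choices in Step 1. Then
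$$|\mathcal R|>2^{m-1}-(k-1)n\ge2^{m-2}+(k-1)n,$$
so $\dim V\ge m-1$, and we may assume equality. A proper subspace of $V$ has at most $2^{m-2}$ elements. Hence $\mathcal R$ still spans $V$ after any $(k-1)n$ of its members are deleted. Also, (1) with $X=Y$ gives $\mathcal A\subseteq V^\perp$, and $\dim V^\perp=\dim V+r$.

Now start again from $\mathcal A$. At each of the $k-1$ stages, choose a basis of $V$ among the unused members of $\mathcal R$, extend it to a maximal independent subfamily of what is left, and remove that subfamily. Each stage removes at most $r$ sets outside $V$. Since
$$|\mathcal A\setminus V|\ge|\mathcal A|-2^{m-1}>(k-1)r,$$
the new remainder contains a set outside $V$. It also contains a spanning set of $V$, so its span has dimension at least $m$. ∎

## 4. Defect oddtowns

The second topic of [SV] is independent of the first. Let $p$ be prime and $d\ge1$. A family $\mathcal A$ is a *$d$-defect $p$-oddtown* if every $A\in\mathcal A$ satisfies $p\nmid|A|$, and $p\nmid|A\cap B|$ for at most $d$ other members $B$. Put
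$$t=2\bigl(\lceil\log_2(d+2)\rceil-1\bigr).$$

Vu [V2] observed that $|\mathcal A|\le(d+1)n$. Sudakov and Vieira [SV, Theorem 5] improved this to $(d+1)(n-t)$ for $n$ above a threshold of order $d\log d$. We keep their use of Gram matrix blocks and of Odlyzko's count of $0/1$-vectors [O]. A greedy estimate replaces Brooks' theorem, the separate treatment of $d=2$, and the case distinction on the number of cliques.

**Theorem 3.** *Every $d$-defect $p$-oddtown $\mathcal A$ on $[n]$ satisfies*
$$|\mathcal A|\le\max\left\{(d+1)(n-t),\ \left(d+\tfrac12\right)n\right\}.$$
*In particular, $|\mathcal A|\le(d+1)(n-t)$ whenever $n\ge2(d+1)t$.*

*Proof.* View the sets as $0/1$-vectors in $\mathbb F_p^n$. Join two distinct members when their inner product is nonzero. This graph has maximum degree at most $d$. The Gram matrix of $\mathcal A$ is block diagonal, with a block of rank $\rho_C\ge1$ for each component $C$. Its rank is $\rho=\sum_C\rho_C\le n$.

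Order the vertices of $C$ so that each one after the first has an earlier neighbour. Go through them in order, selecting a vertex if none of its neighbours has been selected. The selected vertices index a nonsingular diagonal submatrix, so there are at most $\rho_C$ of them. Every unselected vertex is a later neighbour of a selected one. The first vertex has at most $d$ later neighbours, and every other vertex has at most $d-1$. Therefore
$$|C|\le d\rho_C+1. \tag{2}$$

It follows that $|C|\le(d+\frac12)\rho_C$ unless $\rho_C=1$ and $|C|=d+1$. If there is no such exceptional component, summing gives $|\mathcal A|\le(d+\frac12)n$.

Otherwise, let $U$ be the span of an exceptional component. Counting zero, $U$ contains at least $d+2$ vectors with entries in $\{0,1\}$. It projects injectively onto some $\dim U$ coordinates, so $2^{\dim U}\ge d+2$. The inner product has rank one on $U$, and hence $N=U\cap U^\perp$ has dimension $\dim U-1\ge t/2$.

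Every member of $\mathcal A$ lies in $U$ or in $U^\perp$, so $\mathcal A\subseteq N^\perp$. The inner product on $N^\perp$ factors through $N^\perp/N$, which gives $\rho\le n-2\dim N\le n-t$. By (2),
$$|\mathcal A|\le(d+1)\rho\le(d+1)(n-t).\qquad∎$$

When $d=1$, every non-exceptional block has full rank, so the first case gives $|\mathcal A|\le n$. This also recovers the upper bound $\max\{n,2n-4\}$ of [SV, Theorem 6].

## References

[B] E. R. Berlekamp, *On subsets with intersections of even cardinality*, Canad. Math. Bull. 12 (1969).

[G] J. E. Graver, *Boolean designs and self-dual matroids*, Linear Algebra Appl. 10 (1975).

[GST] L. Gishboliner, B. Sudakov and I. Tomon, *Small doubling, atomic structure and ℓ-divisible set families*, Discrete Analysis 2022:11; arXiv:2103.16479.

[LZ] C. Lin and G. Zémor, *Kneser's theorem for codes and ℓ-divisible set families*, arXiv:2504.19304.

[NI] H. Nagamochi and T. Ibaraki, *A linear-time algorithm for finding a sparse k-connected spanning subgraph of a k-connected graph*, Algorithmica 7 (1992).

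[O] A. M. Odlyzko, *On the ranks of some (0,1)-matrices with constant row sums*, J. Austral. Math. Soc. Ser. A 31 (1981).

[SLKS] M. Shi, H. Lu, J.-L. Kim and P. Solé, *Triorthogonal codes and self-dual codes*, arXiv:2408.09685.

[SV] B. Sudakov and P. Vieira, *Two remarks on eventown and oddtown problems*, SIAM J. Discrete Math. 32 (2018); arXiv:1610.07907. Numbering follows the arXiv version.

[V1] V. H. Vu, *Extremal systems with upper-bounded odd intersections*, Graphs Combin. 13 (1997).

[V2] V. H. Vu, *Extremal set systems with weakly restricted intersections*, Combinatorica 19 (1999), 567–587.
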